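\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tO}{\widetilde O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Hearing a magnetic edge]{Hearing an attractive magnetic edge\\ from its ground state energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The planar Laplacian with a sign-changing step magnetic field is studied when the semiclassical parameter tends to zero while the two field intensities become opposite. This transition is governed by an explicit Hill operator on the edge. Its Floquet discriminant, for all values of a coupling constant, is recovered from the lowest eigenvalue alone. A new theorem of Borg type then shows that the ground state energy determines the edge among all smooth Jordan curves, under a generic condition at the point of maximal curvature. The same is proved for a domain in a constant field with Robin boundary condition.
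\end{abstract}

\maketitle

\section{Introduction}

\subsection{General framework}
Let $\Gamma\subset\R^2$ be a $C^\infty$ Jordan curve, the \emph{edge}, with interior $\Omega_1$ and exterior $\Omega_2$. Its length is denoted by $\ell$ and its curvature, as a function of the counterclockwise arc length, by $k$. For $-1\leq a<0$ and $h>0$, we consider in $L^2(\R^2)$ the operator
\[
\mathcal P^a_h=(-ih\nabla+\mathbf A)^2,\qquad \operatorname{curl}\mathbf A=\mathbf 1_{\Omega_1}+a\mathbf 1_{\Omega_2}.
\]
Its essential spectrum lies in $[|a|h,+\infty)$, and we denote its min-max values by $\lambda_n(\Gamma;a,h)$. Up to the factor $h^2$, the number $\lambda_1(\Gamma;a,h)$ is the ground state energy for the field intensities $1/h$ inside and $a/h$ outside.

This article asks whether the ground state energy, as a function of the two intensities, determines $\Gamma$ up to an isometry of the plane. No excited level will be used.

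\subsection{Heuristics, earlier results, and motivation}

\subsubsection{Some known results}
For fixed $a\in(-1,0)$, the low-lying states concentrate at the points of maximal curvature \cite{AK,AHK}, as they do for the Neumann Laplacian in a constant field \cite{FH06}. If the maximum is unique and non-degenerate, their expansions only involve the Taylor series of $k$ at that point. Fournais, Helffer, Kachmar and Raymond \cite{FHKR} constructed an effective operator on the edge, uniformly in $a$. They found that for $a=-1$ the states spread along $\Gamma$ and feel the magnetic flux. The transition between the two behaviors is one of their motivations, but their eigenvalue expansions are stated for fixed $a$.

\subsubsection{Inverse problems}
In Kac's problem \cite{Kac} all the eigenvalues are given. Uniqueness fails for polygons \cite{GWW} and holds in classes of symmetric analytic domains \cite{Z}. For a one-dimensional Schr\"odinger operator, the semiclassical spectrum determines a generic potential, by work of Colin de Verdi\`ere \cite{CdV}; see also \cite{GW}, and \cite{FHS} for radial magnetic fields. These results need a whole window of eigenvalues. They also need global assumptions, since different potentials can have the same spectrum modulo $O(h^\infty)$ \cite{CdV,GH}. The recovery of a symmetric well from the ground state energy, as a function of the coupling constant, was studied by Hall \cite{Hall}. We know of no such result for the shape of an edge.

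\subsubsection{Motivation}
Near $a=-1$, the ground state sees the whole edge, for two reasons. First, the coefficient of the curvature in the effective operator vanishes at $a=-1$. Taking $a+1$ small together with $h$ thus produces a Hill operator \emph{without} small parameter, in which the curvature carries a free coupling constant. Second, the flux acts on this operator as a Floquet parameter, which runs through all its values as $h$ varies. The ground state energy therefore draws the first Floquet band, and the first band of a Hill operator determines all the others by analytic continuation. Once this is done, we have \emph{exact} spectral data for an ordinary differential operator, and exponentially small effects become available.

\subsection{The band function}
Let $b_a=\mathbf 1_{\R_+}+a\mathbf 1_{\R_-}$, and let $\mu_a(\sigma)$ be the lowest eigenvalue of
\[
\mathfrak h_a[\sigma]=-\partial_t^2+(\sigma-b_a(t)t)^2\quad\text{in }L^2(\R).
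\]
We denote by $f$ the positive normalized ground state at the minimum of $\mu_a$. The following facts are proved in \cite{AK,HPRS}; see also \cite[Sec.~1.3 and 2.2]{FHKR}.

\begin{proposition}\label{prop.band}
For $-1\leq a<0$, the function $\mu_a$ has a unique minimum $\beta_a<|a|$. It is attained at some $\sigma_a>0$ and is non-degenerate. With $v=\sigma_a-b_at$, the constant
\[
C(a)=-\int_\R(2tv^2+b_at^2v)f^2\dd t
\]
is positive for $-1<a<0$, and $C(-1)=0$.
\end{proposition}

For $a=-1$, we have $\beta_{-1}=\Theta_0=\xi_0^2$, $\sigma_{-1}=\xi_0$ and $f(t)=f_0(|t|)/\sqrt2$, where $f_0$ is the normalized de Gennes ground state on $\R_+$. We set
\begin{equation}\label{eq.param}
\hbar=h^{1/2},\qquad c_0=\xi_0f_0(0)^2,\qquad \tau=\frac{C(a)}{c_0\hbar},\qquad \alpha=\frac{|\Omega_1|}{\ell h}-\frac{\sigma_a}{\hbar}.
\end{equation}
The \emph{transition regime} is the limit $h\to0$ with $a\in[-1,-\frac12]$ and $\tau$ bounded. In this regime $a\to-1$.

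\subsection{Main results}
We say that two edges \emph{sound alike} if, in the transition regime,
\[
\lambda_1(\Gamma;a,h)-\lambda_1(\tilde\Gamma;a,h)=o(h^2).
\]
This holds in particular if their ground state energies coincide for $(a,h)$ near $(-1,0)$.

Suppose that $k$ has a unique maximum $k_{\max}=k(0)$, and that it is non-degenerate. For small $y>0$, the equation $k(s)=k_{\max}-y$ has two solutions $s_-(y)<0<s_+(y)$ near $0$. The function
\begin{equation}\label{eq.F}
F(y)=s_+(y)+s_-(y)
\end{equation}
is smooth up to $y=0$. It measures the lack of symmetry of the maximum.

\begin{theorem}[The ground state determines the edge]\label{thm.main}
Let $\Gamma$ and $\tilde\Gamma$ be smooth edges which sound alike. Assume that the curvature of $\Gamma$ has a unique maximum, which is non-degenerate. Then $\Gamma$ and $\tilde\Gamma$ are congruent in each of the following cases:
\begin{enumerate}[\rm i)]
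\item the Taylor series of $F$ at $0$ has radius of convergence zero;
\item both edges are real analytic.
\end{enumerate}
Moreover, there is an open and dense set of edges, for the $C^\infty$ topology, each of which is congruent to every smooth edge that sounds like it.
\end{theorem}

In case i), nothing is assumed about $\tilde\Gamma$, and nothing about $\Gamma$ away from one point except that its curvature is smaller there. The rest of the edge may contain segments, circular arcs and repeated patterns. Such features are precisely what Bohr--Sommerfeld invariants cannot resolve.

The first ingredient is the description of the transition.

\begin{theorem}[The transition operator]\label{thm.trans}
Let $e_n(\tau,\alpha)$ be the $n$-th eigenvalue of
\begin{equation}\label{eq.Hill}
(D_s+\alpha)^2-\tau k(s)-\tfrac19k(s)^2,\qquad D_s=-i\partial_s,
\end{equation}
on $\R/\ell\Z$. For every $n\geq1$, we have in the transition regime
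\[
\lambda_n(\Gamma;a,h)=\beta_ah+c_0\,e_n(\tau,\alpha)\,h^2+o(h^2).
\]
\end{theorem}

Let $\Delta_\Gamma(E,\tau)$ be the Floquet discriminant of $-\partial_s^2-\tau k-\frac19k^2-E$, that is, the trace of its transfer matrix over one period. It is an entire function on $\C^2$. It describes exactly what is heard, for all smooth edges.

\begin{theorem}[What the ground state hears]\label{thm.hear}
For two smooth edges, the following are equivalent:
\begin{enumerate}[\rm i)]
\item they sound alike;
\item they enclose the same area, and $\Delta_\Gamma=\Delta_{\tilde\Gamma}$ on $\C^2$;
\item for every $n$, their $n$-th eigenvalues differ by $o(h^2)$ in the transition regime.
\end{enumerate}
There exist strictly convex smooth edges which sound alike and are not congruent.
\end{theorem}

The mechanism also operates for a constant field in a bounded domain. Let $\Lambda_1(\Gamma;\gamma,h)$ be the lowest eigenvalue, in $L^2(\Omega_1)$, of the form
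\[
\int_{\Omega_1}|(-ih\nabla+\mathbf A)u|^2\dd x+\gamma h^{3/2}\int_\Gamma|u|^2\dd s,\qquad\operatorname{curl}\mathbf A=1.
\]
This eigenvalue governs the onset of superconductivity with the de Gennes boundary condition \cite{K06}.

\begin{theorem}[Robin boundary condition]\label{thm.robin}
There is a universal constant $\gamma_0>0$ such that Theorem~\ref{thm.main} remains true when ``sound alike'' is replaced by
\[
\Lambda_1(\Gamma;\gamma,h)-\Lambda_1(\tilde\Gamma;\gamma,h)=o(h^2)\quad\text{as }(\gamma,h)\to(\gamma_0,0).
\]
\end{theorem}

\begin{remark}
~
\begin{enumerate}[\rm i)]
\item For $\tau=0$, Theorem~\ref{thm.trans} is the expansion of \cite{FHKR} for $a=-1$, with the constant $C_0$ of that paper equal to $-c_0/9$. This value has the same sign as the one computed in Section~7 of its first arXiv version, but differs from it. The inverse results do not depend on this value.
\item Since $\Delta_\Gamma$ is also known for negative $\tau$, the minimum of the curvature can replace the maximum in Theorems~\ref{thm.main} and~\ref{thm.robin}.
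\item We do not obtain uniqueness for every edge. By Theorem~\ref{thm.hear}, this is impossible with the present asymptotic data. Whether the exact function $\lambda_1(\Gamma;\cdot,\cdot)$ separates all smooth edges remains open.
\end{enumerate}
\end{remark}

\subsection{Organization}
Section~\ref{sec.flat} collects the properties of the flat edge. Theorem~\ref{thm.trans} is proved in Section~\ref{sec.red} by a variational argument. In Section~\ref{sec.disc}, we extract the discriminant from the ground state energy and prove Theorem~\ref{thm.hear}. Section~\ref{sec.borg} contains the uniqueness theorem for Hill operators. Theorems~\ref{thm.main} and~\ref{thm.robin} are deduced in Section~\ref{sec.appl}.

\section{The flat edge model}\label{sec.flat}
From now on $a\in[-1,-\frac12]$, and all constants are uniform in $a$. We write $b=b_a$.

\subsection{More on the band function}
For $\sigma\leq0$ we have $\mu_a(\sigma)\geq\sigma^2$. As $\sigma\to+\infty$, the localization formula at scale $\sigma$ gives $\mu_a(\sigma)\geq|a|-O(\sigma^{-2})$. The eigenvalues of $\mathfrak h_a[\sigma]$ are simple and analytic in $(a,\sigma)$. With Proposition~\ref{prop.band}, this shows that $\sigma_a$, $\beta_a$ and $f$ depend continuously on $a$, and that
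\begin{equation}\label{eq.mu}
\mu_a(\sigma_a+p)-\beta_a\geq c\min(p^2,1),\qquad p\in\R.
\end{equation}
For a function $u$ of $t$, we write $u=\phi f+u^\perp$ with $\phi=\langle u,f\rangle$, and we set
\[
\|u\|_p^2=\|u'\|^2+\|\langle t\rangle u\|^2+p^2\|u\|^2,\qquad\langle t\rangle=(1+t^2)^{1/2}.
\]

\begin{lemma}\label{lem.fibre}
For $T\geq1$, $p\in\R$ and $u\in H^1_0(-T,T)$, we have
\[
p^2|\phi|^2+\|u^\perp\|_p^2\leq CT^2\,\langle(\mathfrak h_a[\sigma_a+p]-\beta_a)u,u\rangle .
\]
\end{lemma}
\begin{proof}
Let $|p|\leq1$, and let $f_p$ be the ground state of $\mathfrak h_a[\sigma_a+p]$. Write $u=\phi_pf_p+w$ with $w\perp f_p$. By \eqref{eq.mu} and the spectral gap, the quadratic form is at least $c(p^2|\phi_p|^2+\|w\|_0^2)$. Since $\|f_p-f\|_0\leq C|p|$, the claim follows.

If $|p|\geq1$, then \eqref{eq.mu} shows that the form is at least $c(\|u'\|^2+\|(v+p)u\|^2+\|u\|^2)$. This is at least $cT^{-2}\|u\|_p^2$, because $|v|+\langle t\rangle\leq CT$ on the support of $u$. Finally, the left-hand side is at most $C\|u\|_p^2$.
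\end{proof}

\subsection{Some useful formulas}\label{sec.coef}
We introduce the forms
\begin{align*}
q_0(u)&=\int\big(|u'|^2+(v^2-\beta_a)|u|^2\big)\dd t,\\
q_1(u)&=\int\big(-t|u'|^2+(tv^2+bt^2v+\beta_at)|u|^2\big)\dd t,
\end{align*}
and the functions
\[
\varphi_1=2vf,\qquad\varphi_2=f'+(2tv^2+bt^2v)f.
\]
An integration by parts gives $q_1(f,\cdot)=\langle\varphi_2,\cdot\rangle$. Moreover,
\begin{equation}\label{eq.first}
\langle\varphi_1,f\rangle=\mu_a'(\sigma_a)=0,\qquad q_1(f)=\langle\varphi_2,f\rangle=-C(a).
\end{equation}
Let $R$ be the inverse of $\mathfrak h_a[\sigma_a]-\beta_a$ on $f^\perp$, extended by $Rf=0$. By Agmon estimates, $f$, $R\varphi_1$, $R\varphi_2$ and their first derivatives decay exponentially. The following coefficients are continuous in $a$:
\begin{equation}\label{eq.cdg}
\begin{aligned}
c(a)&=1-\langle R\varphi_1,\varphi_1\rangle=\tfrac12\mu_a''(\sigma_a)>0,\\
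d(a)&=\int(2tv+bt^2)f^2\dd t-2\langle R\varphi_1,\varphi_2\rangle,\\
g(a)&=\int t^2\big(v+\tfrac12bt\big)^2f^2\dd t-\langle R\varphi_2,\varphi_2\rangle .
\end{aligned}
\end{equation}

\subsection{The symmetric case}
\begin{lemma}\label{lem.sym}
We have $c(-1)=c_0$, $d(-1)=0$ and $g(-1)=-c_0/9$.
\end{lemma}
\begin{proof}
Put $x=t-\xi_0$ and $m_j=\int_0^\infty x^jf_0^2\dd t$. We use the classical identities \cite{FH06,FH10}
\[
\mu_{-1}''(\xi_0)=2c_0,\qquad m_1=0,\qquad m_2=\Theta_0/2,\qquad \xi_0m_3=c_0/6.
\]
The first one gives $c(-1)$. The functions $f$ and $\varphi_1$ are even, while $\varphi_2$ and $2tv+bt^2$ are odd. Hence $d(-1)=0$.

By parity, $g(-1)$ can be computed on $\R_+$ with $f_0$ in place of $f$. There, $\varphi_2=f_0'+Zf_0$ with $Z=x^3-\Theta_0x$. With $r=(\Theta_0-x^2)/6$, the function $w=rf_0'-\frac13tf_0$ satisfies
\[
-w''+(x^2-\Theta_0)w=\varphi_2,\qquad w(0)=0,
\]
so that it represents $R\varphi_2$. Integrating by parts on $\R_+$, we find
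\begin{align*}
\int rf_0'^2&=\frac{m_4+c_0-1}6,&-\frac13\int tf_0f_0'&=\frac16,\\
\int Zrf_0f_0'&=\frac{5m_4-2\Theta_0^2}{12},&-\frac13\int tZf_0^2&=-\frac{m_4}3+\frac{\Theta_0^2}6-\frac{c_0}{18}.
\end{align*}
The sum of these four terms is $\langle R\varphi_2,\varphi_2\rangle=m_4/4+c_0/9$. The first integral in $g(-1)$ equals $\frac14\int(\Theta_0-x^2)^2f_0^2=m_4/4$.
\end{proof}

\section{Decay of bound states and spectral reduction}\label{sec.red}
In this section we prove Theorem~\ref{thm.trans}. We fix $n$ and work in the transition regime, so that $C(a)=O(\hbar)$. We set $T=|\log\hbar|^2$, and $\tO(\hbar^j)$ stands for a quantity bounded by $C\hbar^jT^C$.

\subsection{Tubular coordinates}
On functions supported away from $\Gamma$, the operator $\mathcal P_h^a$ is bounded below by $|a|h$. Consequently, eigenfunctions with eigenvalue at most $\frac12(\beta_a+|a|)h$ decay like $e^{-c\operatorname{dist}(x,\Gamma)/\hbar}$; see \cite[Sec.~3]{FHKR}. Imposing a Dirichlet condition at distance $\hbar T$ from $\Gamma$ thus changes the first $n$ such eigenvalues by $O(h^\infty)$.

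We use the arc length $s$, the inward normal distance $\hbar t$, and the usual tubular gauge \cite[Sec.~3.1]{FHKR}. Put $m=1-\hbar kt$ and $P=D_s+\alpha$. The numbers $h^{-1}\lambda_j-\beta_a$ are then, modulo $O(h^\infty)$, the eigenvalues $z_j$ of
\[
\mathcal Q(u)=\iint\Big(m|\partial_tu|^2+m^{-1}\big|(\hbar P+v+\tfrac12\hbar kbt^2)u\big|^2-\beta_am|u|^2\Big)\dd s\dd t
\]
on $H^1_0(\R/\ell\Z\times(-T,T))$, with respect to the norm $\iint m|u|^2$. Functions are extended by zero to $|t|\geq T$, and $\|\cdot\|$ is the unweighted norm. Expanding $m^{-1}$, we get
\begin{equation}\label{eq.exp}
\mathcal Q(u)=\mathcal Q_0(u)+\hbar\mathcal Q_1(u)+\hbar^2\mathcal Q_2(u)+\tO(\hbar^3)\big(\|u\|^2+\|Pu\|^2\big),
\end{equation}
where
\begin{align*}
\mathcal Q_0(u)&=\int q_0(u)\dd s,\qquad\mathcal Q_1(u)=2\Re\langle vu,Pu\rangle+\int k\,q_1(u)\dd s,\\
\mathcal Q_2(u)&=\|Pu\|^2+\Re\langle k(2tv+bt^2)u,Pu\rangle+\big\|kt(v+\tfrac12bt)u\big\|^2.
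\end{align*}
When $u$ is split into pieces, the terms containing $k$ are integrated over $|t|<T$ only. If one of the factors is $f$, removing this restriction costs $O(\hbar^\infty)$.

\subsection{A priori estimates}
For each $s$, we decompose $u=\phi(s)f+u^\perp$ as in Section~\ref{sec.flat}, and we set
\[
\|u\|_*^2=\|\partial_tu\|^2+\|\langle t\rangle u\|^2+\|\hbar Pu\|^2,\qquad N(u)^2=\|\hbar P\phi\|^2+\|u^\perp\|_*^2.
\]
Note that $\|\hbar Pu\|\leq N(u)$ and $\|u\|_*\leq C(\|\phi\|+N(u))$.

\begin{lemma}\label{lem.coer}
For every $u$ in the form domain,
\[
N(u)^2\leq CT^2\mathcal Q(u)+\tO(\hbar^2)\|\phi\|^2.
\]
\end{lemma}
\begin{proof}
Let $\mathcal Q^{\rm flat}$ be the form obtained from $\mathcal Q$ by setting $k=0$. By Fourier series in $s$ and Lemma~\ref{lem.fibre}, we have $N(u)^2\leq CT^2\mathcal Q^{\rm flat}(u)$. Since $q_1(f)=-C(a)=O(\hbar)$, the expansion \eqref{eq.exp} gives
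\[
|\mathcal Q(u)-\mathcal Q^{\rm flat}(u)|\leq\tO(\hbar)\big(\hbar\|\phi\|^2+\|\phi\|N(u)+N(u)^2\big).
\]
The terms containing $N(u)$ can be absorbed.
\end{proof}

\begin{lemma}\label{lem.apriori}
Let $u$ be a normalized eigenfunction of $\mathcal Q$ with eigenvalue $z\leq C\hbar^2$. Write $u=\phi f+\hbar w$, where $\hbar w=u^\perp$. Then
\begin{equation}\label{eq.apriori}
\|\phi\|+\|P\phi\|+\|w\|_*=\tO(1),\qquad\|\hbar Pw\|=\tO(\hbar^{1/2}).
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lem.coer} gives $z=\tO(\hbar^2)$ and $N(u)=\tO(\hbar)$. This proves the first estimate, and also $\|Pu\|=\tO(1)$.

The form $\mathcal Q$ is a quadratic expression in $u$, $\partial_tu$ and $\hbar Pu$. Its coefficients are smooth in $s$, with $s$-derivatives $\tO(\hbar)$. By the method of difference quotients, $Pu$ belongs to the form domain, and the differentiated eigenvalue equation yields
\[
\mathcal Q(Pu)\leq\tO(\hbar^2)\|Pu\|^2+\tO(\hbar)\|u\|_*\|Pu\|_*\leq\tO(\hbar)\big(1+N(Pu)\big).
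\]
Lemma~\ref{lem.coer}, applied to $Pu$, now gives $N(Pu)=\tO(\hbar^{1/2})$. It remains to note that $\|\hbar Pw\|=\|Pu^\perp\|\leq N(Pu)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.trans}}
Let $u=\phi f+\hbar w$ be any element of the form domain satisfying \eqref{eq.apriori}. We insert it in \eqref{eq.exp}, and use $q_0(f,\cdot)=0$, \eqref{eq.first} and $Pu=(P\phi)f+\hbar Pw$. We obtain
\begin{multline}\label{eq.two}
\hbar^{-2}\mathcal Q(u)=\int\Big(q_0(w)+2\Re\big\langle(P\phi)\varphi_1+k\phi\,\varphi_2,w\big\rangle_{L^2_t}\Big)\dd s\\
+\mathcal Q_2(\phi f)-\frac{C(a)}\hbar\int k|\phi|^2\dd s+\tO(\hbar^{1/2}).
\end{multline}
For each $s$, the first integrand is minimized over $w\perp f$ by
\[
w_\phi=-(P\phi)R\varphi_1-k\phi\,R\varphi_2.
\]
For $w=w_\phi$, the right-hand side of \eqref{eq.two}, without its remainder, is
\begin{equation}\label{eq.B}
\mathcal B(\phi)=\int\Big(c(a)|P\phi|^2+d(a)\,k\Re(\bar\phi P\phi)+\big(g(a)k^2-\hbar^{-1}C(a)k\big)|\phi|^2\Big)\dd s.
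\end{equation}
The first $n$ eigenvalues of $\mathcal B$ are bounded. Its corresponding eigenfunctions satisfy $\|P^2\phi\|\leq C\|\phi\|$.

For the upper bound, take $\phi$ normalized in the span of these eigenfunctions, and set $u=\chi(t/T)(\phi f+\hbar w_\phi)$. Here $\chi\in C_0^\infty(-1,1)$ equals $1$ near $0$. The cutoff produces errors $O(\hbar^\infty)$, and $\iint m|u|^2=1+\tO(\hbar)$. By \eqref{eq.two} and the min-max principle,
\[
z_n\leq\hbar^2\lambda_n(\mathcal B)+\tO(\hbar^{5/2}).
\]
For the lower bound, take $u$ normalized in the span of the first $n$ eigenfunctions of $\mathcal Q$. By Lemma~\ref{lem.apriori}, it satisfies \eqref{eq.apriori}, and $\|\phi\|^2=1+\tO(\hbar)$. The map $u\mapsto\phi$ is therefore injective on this span. Since $w\perp f$, formula \eqref{eq.two} gives $\hbar^2\mathcal B(\phi)\leq z_n+\tO(\hbar^{5/2})$. Altogether,
\begin{equation}\label{eq.zn}
z_n=\hbar^2\lambda_n(\mathcal B)+\tO(\hbar^{5/2}).
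\end{equation}
Finally, $a\to-1$, so that Lemma~\ref{lem.sym} gives $\lambda_n(\mathcal B)=c_0e_n(\tau,\alpha)+o(1)$, uniformly in $\alpha$. \qed

\section{From the ground state to the discriminant}\label{sec.disc}
We recall some facts of Floquet theory \cite{E}. The eigenvalues of \eqref{eq.Hill} are the solutions, counted with multiplicity, of
\begin{equation}\label{eq.floq}
\Delta_\Gamma(E,\tau)=2\cos\theta,\qquad\theta=\ell\alpha.
\end{equation}
The lowest one, denoted by $e(\tau,\theta)$, is continuous, even and $2\pi$-periodic in $\theta$. It is strictly increasing on $[0,\pi]$.

\subsection{The equivalences in Theorem~\ref{thm.hear}}
Assume i), and fix $\tau>0$. Choose $h_j\to0$ and $a_j\to-1$ with $C(a_j)=c_0\tau h_j^{1/2}$. Let $\theta_j$ and $\tilde\theta_j$ be the corresponding values of $\theta$ for the two edges. After extracting a subsequence, they converge modulo $2\pi$ to some $\theta_*$ and $\tilde\theta_*$.

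Given $x\in\R$, we keep $a=a_j$ but take $h^{-1}=h_j^{-1}+x$. Then $h^{-1/2}-h_j^{-1/2}\to0$. By \eqref{eq.param}, the coupling constant still tends to $\tau$, while $\theta=\theta_j+|\Omega_1|x+o(1)$. Theorem~\ref{thm.trans} therefore gives
\[
e\big(\tau,\theta_*+|\Omega_1|x\big)=\tilde e\big(\tau,\tilde\theta_*+|\tilde\Omega_1|x\big)\qquad\text{for all }x\in\R.
\]
Each side is minimal exactly on an arithmetic progression. Comparing the two progressions, we get $|\Omega_1|=|\tilde\Omega_1|$ and $\theta_*=\tilde\theta_*$ modulo $2\pi$. Hence $e(\tau,\cdot)=\tilde e(\tau,\cdot)$.

By \eqref{eq.floq}, the two discriminants agree on the interval $[e(\tau,0),e(\tau,\pi)]$, which has positive length. Being entire, they agree for all $E$. As $\tau>0$ was arbitrary, they agree on $\C^2$. This is ii).

Assume ii). Since $\log\Delta_\Gamma(E,0)\sim\ell\sqrt{-E}$ as $E\to-\infty$, the two edges have the same length, and thus the same $\alpha$. Then iii) follows from \eqref{eq.floq} and Theorem~\ref{thm.trans}. Clearly iii) implies i).

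\subsection{Two edges that sound alike}
The example rests on a trace identity in $SL_2$, of the kind studied by Horowitz \cite{Ho}. Let $\chi$ be a smooth function of the polar angle, which is positive on a short interval inside $(0,\pi/3)$ and vanishes elsewhere. We choose it not symmetric about the midpoint of that interval. In a sector of angle $\pi/3$, let $\mathsf A$ be the arc with polar equation $r=1+\varepsilon\chi$, and let $\mathsf B$ be the arc $r=1$. Fill six consecutive sectors with rotated copies of these arcs, according to the words
\[
\mathsf{AABABB}\qquad\text{and}\qquad\mathsf{BBABAA}.
\]
For small $\varepsilon>0$, this gives two strictly convex smooth edges with the same area.

Let $A,B\in SL_2(\C)$ be the transfer matrices of $-\partial_s^2-\tau k-\frac19k^2-E$ along the two arcs. The discriminants are $\operatorname{tr}(B^2ABA^2)$ and $\operatorname{tr}(A^2BAB^2)$. We substitute $A^2=(\operatorname{tr}A)A-I$ and $B^2=(\operatorname{tr}B)B-I$. This leaves the words $ABAB$, $BAB$, $ABA$ and $BA$, each of which has the same trace as its reverse. The discriminants are thus equal, and the edges sound alike.

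Both edges contain most of the unit circle, so a congruence must fix the origin. A rotation is impossible, since the cyclic sequences of gaps between the bumps are $(1,2,3)$ and $(2,1,3)$. A reflection is impossible, since the bump is not symmetric. This completes the proof of Theorem~\ref{thm.hear}. \qed

\section{A uniqueness theorem for Hill operators}\label{sec.borg}
Fix a real polynomial $W$. For a smooth real $\ell$-periodic function $V$, let $\Delta_V(E,\tau)$ be the discriminant of
\[
-\partial_s^2+\tau V+W(V)-E.
\]
It is unchanged when $V$ is replaced by $V(s_0\pm\cdot)$. We call such potentials \emph{equivalent} to $V$.

Throughout this section, $V\geq0$ vanishes only on $\ell\Z$, and $V''(0)>0$. We denote by $s_-(y)<0<s_+(y)$ the solutions of $V(s)=y$ near $0$, and define $F$ by \eqref{eq.F}. A level $\delta\in(0,\max V)$ is called \emph{regular} if:
\begin{itemize}
\item modulo $\ell$, the set $\{V\leq\delta\}$ is an interval containing no critical point other than $0$;
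\item $\frac13<|s_+'(y)/s_-'(y)|<3$ for $0<y\leq\delta$.
\end{itemize}
The last ratio tends to $1$ as $y\to0$, so all small levels are regular.

\begin{theorem}\label{thm.borg}
Let $\tilde V$ be smooth, real and $\ell$-periodic, with $\Delta_{\tilde V}=\Delta_V$.
\begin{enumerate}[\rm i)]
\item If $V$ and $\tilde V$ are analytic, they are equivalent.
\item Let $\delta$ be a regular level such that $F'\neq0$ on $(0,\delta]$. If $\tilde V$ is not equivalent to $V$, then $F$ extends holomorphically to $\C\setminus[\delta,+\infty)$, and
\begin{equation}\label{eq.cauchy}
|F^{(j)}(0)|\leq3\ell\sqrt{\delta\max V}\,(j+1)!\,\delta^{-j-1}\qquad\text{for all }j\geq1.
\end{equation}
\end{enumerate}
\end{theorem}

We first identify the bottom of the well. We then use its eigenfunctions to probe the first point where the two potentials might differ. The idea of extending partial knowledge of a potential by means of eigenvalues goes back to Hochstadt and Lieberman \cite{HL}. Here the known interval can be arbitrarily short, because the coupling constant is at our disposal.

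\subsection{The bottom of the well}
The next lemma uses the two invariants of \cite{CdV,GW}.

\begin{lemma}\label{lem.bottom}
Let $\delta$ be regular. After a translation, $\tilde V\geq0$ vanishes only on $\ell\Z$, and $\{\tilde V<\delta\}$ is, modulo $\ell$, an interval with no other critical point. On $(0,\delta)$, with obvious notation,
\[
\tilde s_+'-\tilde s_-'=s_+'-s_-',\qquad \tilde F'^2=F'^2.
\]
\end{lemma}
\begin{proof}
For every $\nu$, the operators $-\nu^{-2}\partial_s^2+V+\nu^{-2}W(V)$ associated with $V$ and $\tilde V$ have the same periodic spectrum. Their heat trace at a fixed time $r>0$ has the standard expansion, as $\nu\to+\infty$,
\[
\frac\nu{\sqrt{4\pi r}}\int_0^\ell e^{-rV}\Big(1-\nu^{-2}\Big(rW(V)+\frac{r^3}{12}V'^2\Big)\Big)\dd s+o(\nu^{-1}).
\]
By injectivity of the Laplace transform, the image of the measure $\mathrm ds$ under $V$ equals its image under $\tilde V$. The same then holds for the images of $V'^2\dd s$ and $\tilde V'^2\dd s$. In particular, $\tilde V$ has the same range as $V$, and $\{\tilde V=0\}$ has measure zero.

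If $y$ is a critical value of $\tilde V$, then $\{|\tilde V-y|\leq\varepsilon\}$ has measure at least $c\sqrt\varepsilon$. Since the image of $\mathrm ds$ has a continuous density on $(0,\delta)$, there is no critical value of $\tilde V$ in this interval. The coarea formula now gives, for $0<y<\delta$,
\begin{equation}\label{eq.slopes}
\sum_{\tilde V(s)=y}|\tilde V'(s)|^{-1}=|s_+'|+|s_-'|,\qquad\sum_{\tilde V(s)=y}|\tilde V'(s)|=|s_+'|^{-1}+|s_-'|^{-1}.
\end{equation}
The product of the right-hand sides is less than $16$. By the Cauchy--Schwarz inequality, the sums have fewer than four terms. Their number is even, hence equal to two.

It follows that $\{\tilde V<\delta\}$ is an interval. The set $\{\tilde V=0\}$ is connected and of measure zero, so it is a point. Finally, \eqref{eq.slopes} shows that the unordered pairs $\{|\tilde s_+'|,|\tilde s_-'|\}$ and $\{|s_+'|,|s_-'|\}$ coincide.
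\end{proof}

Under the assumptions of either part of Theorem~\ref{thm.borg}, the identity $\tilde F'^2=F'^2$ implies $\tilde F'=\pm F'$ with a constant sign. After a reflection, we thus have
\begin{equation}\label{eq.agree}
V=\tilde V\ \text{ on }[s_-(\delta),s_+(\delta)],\qquad V,\tilde V\geq\delta\ \text{ on the rest of }\R/\ell\Z.
\end{equation}
This proves part i).

For part ii), assume \eqref{eq.agree} and $V\not\equiv\tilde V$. Let $I=[b_-,b_+]$ be the connected component of $\{V=\tilde V\}\subset\R$ which contains $0$. Its length is less than $\ell$. For $0<y<\delta$, the Agmon distances from the well to the ends of $I$ are
\[
d_+(y)=\int_{s_+(y)}^{b_+}\sqrt{V-y}\dd s,\qquad d_-(y)=\int_{b_-}^{s_-(y)}\sqrt{V-y}\dd s.
\]
The heart of the proof is the following balance condition.

\begin{proposition}\label{prop.balance}
We have $d_+(y)=d_-(y)$ for all $y\in(0,\delta)$.
\end{proposition}

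\subsection{Two tools}
For a real integrable potential $q$ on $[0,X]$, let $M(\nu)=\Psi'(0)/\Psi(0)$, where $\Psi\not\equiv0$ solves
\[
-\Psi''+q\Psi=-\nu^2\Psi,\qquad\Psi(X)=0.
\]
For large $|\nu|$ in the sector $|\arg\nu|\leq\pi/4$, the Weyl function $M$ is holomorphic and $M(\nu)=-\nu+O(1)$. We use Simon's local Borg--Marchenko theorem \cite[Thm.~1.2]{S}, in the following form.

\begin{proposition}[\cite{S}]\label{prop.simon}
Let $M$ and $\tilde M$ be associated with $(q,X)$ and $(\tilde q,\tilde X)$. Suppose that $M(\nu)-\tilde M(\nu)=O(e^{-c\nu})$ as $\nu\to+\infty$, for some $c>0$. Then $q=\tilde q$ almost everywhere in a neighborhood of $0$.
\end{proposition}

We will only control $M-\tilde M$ along a sequence. The next lemma, of a type classical since V.~Bernstein, fills the gaps.

\begin{lemma}\label{lem.interp}
Let $G$ be holomorphic and bounded for $|\arg\nu|\leq\pi/4$ and $|\nu|$ large. Let $K>0$ and $\nu_j\in[2Kj,2Kj+K]$. If $G(\nu_j)=O(e^{-c\nu_j})$ for some $c>0$, then $G(x)=O(e^{-c'x})$ as $x\to+\infty$, for some $c'>0$.
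\end{lemma}
\begin{proof}
Let $\varepsilon>0$ be small and $n=\lfloor\varepsilon x\rfloor$. We interpolate $G$ at the first $n$ nodes to the right of $x$. These nodes are within $2K(n+2)$ of $x$, and $|\nu_i-\nu_j|\geq K|i-j|$. The sum of the moduli of the Lagrange polynomials at $x$ is therefore at most
\[
\sum_{i=1}^n\frac{(2n+4)^{n-1}}{(i-1)!\,(n-i)!}=\frac{(4n+8)^{n-1}}{(n-1)!}\leq L^n,
\]
where $L$ is an absolute constant. Hermite's integral formula on the circle $|\nu-x|=x/2$ bounds the interpolation error at $x$ by
\[
C\Big(\frac{2K(n+2)}{x/2-2K(n+2)}\Big)^n\leq C2^{-n},
\]
provided that $\varepsilon$ is small. Thus $|G(x)|\leq CL^{\varepsilon x}e^{-cx}+C2^{-\varepsilon x}$. It suffices to impose also $\varepsilon\log L<c$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.balance}}
Suppose that $d_+(y)\neq d_-(y)$ for some $y\in(0,\delta)$, which is fixed from now on. Reflecting both potentials if necessary, we assume $d_+<d_-$. We will show that $V=\tilde V$ slightly to the right of $b_+$, which contradicts the definition of $I$. Set
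\[
\mathcal L_\nu=-\partial_s^2+\nu^2(V-y)+W(V),
\]
and define $\tilde{\mathcal L}_\nu$ in the same way.

\smallskip\noindent\emph{Step 1. Common periodic solutions.}
The level $y$ is not critical. By the sharp Weyl law in dimension one (see for instance \cite{DS}), the number of negative periodic eigenvalues of $\mathcal L_\nu$ is
\[
\frac\nu\pi\int_{s_-(y)}^{s_+(y)}\sqrt{y-V}\dd s+O(1).
\]
For $K$ large, this number increases strictly across each interval $[2Kj,2Kj+K]$ with $j$ large. Such an interval thus contains a value $\nu_j$ for which $0$ is a periodic eigenvalue of $\mathcal L_{\nu_j}$. As the discriminants agree, $0$ is also a periodic eigenvalue of $\tilde{\mathcal L}_{\nu_j}$. Let $u$ and $\tilde u$ be real normalized eigenfunctions. In Steps 2 and 3, $\nu=\nu_j$ is large, and $\eta>0$ is small and fixed.

\smallskip\noindent\emph{Step 2. Sizes at the two ends of $I$.}
Let $\rho,\tilde\rho>0$ be the integrals of $\sqrt{V-y}$ and $\sqrt{\tilde V-y}$ over the outer arc $[b_+,b_-+\ell]$. Put
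\[
d_*=\min(d_-,\,d_++\rho,\,d_++\tilde\rho)>d_+.
\]
For both potentials, the Agmon distance on the circle from the well to $b_-$ is at least $d_*$. The Agmon estimates \cite{He} give
\begin{equation}\label{eq.upper}
|u(b_-)|+|u'(b_-)|\leq e^{-\nu(d_*-\eta)}.
\end{equation}
On the other hand,
\begin{equation}\label{eq.lower}
|u(b_+)|+|u'(b_+)|\geq e^{-\nu(d_++\eta)}.
\end{equation}
To see this, consider $\mathcal E=u'^2+\nu^2(|V-y|+\varepsilon^2)u^2$ for small $\varepsilon>0$. The equation gives
\[
|\mathcal E'|\leq\big(2\nu\sqrt{(V-y)_+}+\nu\varepsilon+C_\varepsilon\big)\mathcal E.
\]
Since the mass of $u$ concentrates on the well, $\mathcal E\geq1$ at some point within $\varepsilon$ of the well. Integrating from that point to $b_+$ yields \eqref{eq.lower}. Both \eqref{eq.upper} and \eqref{eq.lower} also hold for $\tilde u$.

\smallskip\noindent\emph{Step 3. Comparison of the Weyl functions.}
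On the outer arc, let $\psi$ solve
\[
\mathcal L_\nu\psi=0,\qquad\psi(b_+)=1,\qquad\psi(b_-+\ell)=0,
\]
and put $\mathfrak m(\nu)=\psi'(b_+)$. The potential of $\mathcal L_\nu$ is positive there, so that $0\leq\psi\leq1$ and $|\psi'|\leq C\nu$. The Wronskian of $u$ and $\psi$ is constant, whence
\begin{equation}\label{eq.robin}
|u'(b_+)-\mathfrak m\,u(b_+)|\leq C\nu|u(b_-)|\leq e^{-\nu(d_*-2\eta)}.
\end{equation}
With \eqref{eq.lower}, this gives $|u(b_+)|\geq e^{-\nu(d_++2\eta)}$. The same estimates hold for $\tilde u$ and $\tilde{\mathfrak m}$.

On $I$, the functions $u$ and $\tilde u$ solve the same equation, so $u\tilde u'-u'\tilde u$ is constant. By \eqref{eq.upper}, this constant is $O(e^{-2\nu(d_*-\eta)})$. We evaluate it at $b_+$, divide by $u(b_+)\tilde u(b_+)$, and use \eqref{eq.robin}. For $\eta$ small, we obtain
\begin{equation}\label{eq.small}
|\mathfrak m(\nu_j)-\tilde{\mathfrak m}(\nu_j)|\leq Ce^{-\nu_j(d_*-d_+-4\eta)}.
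\end{equation}

\smallskip\noindent\emph{Step 4. The Liouville transformation.}
On the outer arc, set
\[
x=\int_{b_+}^s\sqrt{V-y},\qquad\omega=(V-y)^{1/4},\qquad\Psi=\omega\psi.
\]
From now on, primes denote derivatives in $x$. For every $\nu$, the equation $\mathcal L_\nu\psi=0$ becomes $-\Psi''+q\Psi=-\nu^2\Psi$ on $[0,\rho]$, where
\begin{equation}\label{eq.q}
q=\frac{\omega''}\omega+\frac{W(y+\omega^4)}{\omega^4}.
\end{equation}
Moreover, $\mathfrak m=\omega(0)^2M-\omega(0)\omega'(0)$, where $M$ is the Weyl function of $(q,\rho)$.

The potentials $V$ and $\tilde V$ agree to the left of $b_+$. Hence $\omega(0)=\tilde\omega(0)$ and $\omega'(0)=\tilde\omega'(0)$. By \eqref{eq.small}, the function $M-\tilde M$ satisfies the assumptions of Lemma~\ref{lem.interp}. Proposition~\ref{prop.simon} then gives $q=\tilde q$ near $x=0$.

Now \eqref{eq.q} is a second-order differential equation, which $\omega$ and $\tilde\omega$ solve with the same initial data. Therefore $\omega=\tilde\omega$ near $x=0$. Since $s-b_+=\int_0^x\omega^{-2}$ and $V=y+\omega^4$, we conclude that $V=\tilde V$ slightly to the right of $b_+$. This is the desired contradiction. \qed

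\subsection{End of the proof of Theorem~\ref{thm.borg}}
Using $V$ as the variable on the two sides of the well, we can write Proposition~\ref{prop.balance} as
\begin{equation}\label{eq.abel}
\int_y^\delta\sqrt{\zeta-y}\,F'(\zeta)\dd\zeta=H(y),\qquad 0<y<\delta,
\end{equation}
where
\[
H(y)=\int_{b_-}^{s_-(\delta)}\sqrt{V-y}\dd s-\int_{s_+(\delta)}^{b_+}\sqrt{V-y}\dd s.
\]
In these integrals $V\geq\delta$. Thus $H$ is holomorphic in $\C\setminus[\delta,+\infty)$, and $|H(y)|\leq\ell(\max V+|y|)^{1/2}$. The function
\[
J(y)=\int_y^\delta\frac{H(\zeta)}{\sqrt{\zeta-y}}\dd\zeta=\sqrt{\delta-y}\int_0^1H\big(y+r(\delta-y)\big)\frac{\mathrm dr}{\sqrt r}
\]
is holomorphic in the same cut plane. It satisfies $|J(y)|\leq4\ell\sqrt{\delta\max V}$ for $|y|<\delta$. By \eqref{eq.abel} and Fubini's theorem,
\[
J(y)=\frac\pi2\int_y^\delta(\zeta-y)F'(\zeta)\dd\zeta,\qquad0<y<\delta.
\]
Hence $F'=\frac2\pi J''$. This gives the holomorphic extension of $F$, and \eqref{eq.cauchy} follows from Cauchy's inequalities. \qed

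\section{Geometric applications}\label{sec.appl}

\subsection{Proof of Theorem~\ref{thm.main}}
By Theorem~\ref{thm.hear}, the two edges have the same discriminant, and in particular the same length. We set
\[
V=k_{\max}-k,\qquad\tilde V=k_{\max}-\tilde k,\qquad W(z)=-\tfrac19(k_{\max}-z)^2.
\]
After the shift $E\mapsto E+\tau k_{\max}$, we have $\Delta_V=\Delta_{\tilde V}$. If $V$ and $\tilde V$ are equivalent, then $\tilde k=k(s_0\pm\cdot)$, and the edges are congruent.

Case ii) is Theorem~\ref{thm.borg}~i). In case i), the Taylor series of $F'$ is not zero, so $F'\neq0$ on $(0,\delta]$ for some regular $\delta$. The function $F$ has no holomorphic extension near $0$, and Theorem~\ref{thm.borg}~ii) applies.

For the last assertion, let $\mathcal U$ be the set of edges with the following properties:
\begin{itemize}
\item the curvature has a unique maximum, which is non-degenerate;
\item there is a regular level $\delta$ such that $F'\neq0$ on $[0,\delta]$ and \eqref{eq.cauchy} fails for some $j$.
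\end{itemize}
With $\delta$ and $j$ fixed, these conditions are open. By Theorem~\ref{thm.borg}~ii), every edge in $\mathcal U$ is determined among all smooth edges.

It remains to check that $\mathcal U$ is dense. Inverting the Morse coordinate $\pm\sqrt V$ shows that $F^{(j)}(0)$ is a non-zero multiple of $V^{(2j+1)}(0)/V''(0)^{j+1}$, plus a function of lower derivatives of $V$ at $0$. In particular, $F'(0)\neq0$ if and only if $k'''(0)\neq0$.

After a small local deformation, any edge has a unique non-degenerate maximum of curvature, with $k'''(0)\neq0$. Fix a regular $\delta$ with $F'\neq0$ on $[0,\delta]$. Given a large $j$, displace the edge in the normal direction by
\[
\varepsilon^{-1/2}s^{2j+3}\chi(s/\varepsilon),
\]
where $\chi\in C_0^\infty(\R)$ equals $1$ near $0$. As $\varepsilon\to0$, this displacement tends to zero in $C^{2j+2}$. The maximum stays at $0$, the derivatives of $k$ of order at most $2j$ at $0$ are unchanged, and $\delta$ keeps its properties. Meanwhile $|k^{(2j+1)}(0)|\to\infty$, so that \eqref{eq.cauchy} fails for small $\varepsilon$. Since $j$ is arbitrarily large, $\mathcal U$ is dense for the $C^\infty$ topology. \qed

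\subsection{Proof of Theorem~\ref{thm.robin}}
The flat model is now $-\partial_t^2+(\sigma-t)^2$ on $\R_+$, with the condition $u'(0)=\gamma u(0)$, where $\gamma\geq0$. By \cite{K06}, its lowest band function has a unique minimum $\Theta(\gamma)<1$. This minimum is non-degenerate and is attained at $\xi=(\Theta(\gamma)+\gamma^2)^{1/2}$. The band function lies above the Neumann one, which tends to $+\infty$ at $-\infty$ and to $1$ at $+\infty$. Hence \eqref{eq.mu} holds locally uniformly in $\gamma$.

We take $b=1$, replace $(\sigma_a,\beta_a)$ by $(\xi,\Theta(\gamma))$, and add $\gamma|u(0)|^2$ to $q_0$. The form $q_1$ is unchanged, because $m=1$ on the boundary. The identity $q_1(f,\cdot)=\langle\varphi_2,\cdot\rangle$ persists, thanks to the factor $t$ in $q_1$. With $x=t-\xi$, we have $\int xf^2=0$, and the coefficient of the curvature is
\[
C(\gamma)=-\langle\varphi_2,f\rangle=\tfrac12f(0)^2-\int_0^\infty x^3f^2\dd t.
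\]
We pair the identity
\[
(-\partial_t^2+x^2-\Theta(\gamma))(x^2f'-xf)=(4\Theta(\gamma)x-6x^3)f
\]
with $f$. Green's formula gives $6\int x^3f^2=(1+2\gamma\xi)f(0)^2$, so that
\[
C(\gamma)=\tfrac13(1-\gamma\xi)f(0)^2.
\]
The product $\gamma\xi$ increases strictly from $0$ to $+\infty$. Thus $C$ vanishes at a single point $\gamma_0>0$ and is positive on $[0,\gamma_0)$. This change of sign was observed in \cite{FLRV}.

Section~\ref{sec.red} uses only Lemma~\ref{lem.fibre}, the formulas of Section~\ref{sec.coef}, the decay away from $\Gamma$ and the bound $C=O(\hbar)$. It therefore applies on $0<t<T$ and gives \eqref{eq.zn} when $\gamma\to\gamma_0$ with $C(\gamma)=O(\hbar)$. Let $c,d,g$ be the values of the coefficients \eqref{eq.cdg} at $\gamma_0$. Completing the square in \eqref{eq.B}, we find that $\Lambda_1-\Theta(\gamma)h$ equals, modulo $o(h^2)$, $ch^2$ times the lowest eigenvalue of
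\[
\Big(D_s+\alpha+\frac d{2c}k\Big)^2-\tau k+\Big(\frac gc-\frac{d^2}{4c^2}\Big)k^2,\qquad\tau=\frac{C(\gamma)}{c\hbar}.
\]
Since $\int k\dd s=2\pi$, a change of gauge removes the term $dk/2c$ and adds the universal constant $\pi d/c$ to $\theta$.

The argument of Section~\ref{sec.disc} now shows that the two edges have the same discriminant, with $-\frac19$ replaced by another universal constant. Theorem~\ref{thm.borg} holds for every polynomial $W$, and neither its conditions nor the set $\mathcal U$ depend on $W$. We conclude as in the proof of Theorem~\ref{thm.main}. \qed

\begin{thebibliography}{99}

\bibitem{AHK} W.~Assaad, B.~Helffer, and A.~Kachmar. Semi-classical eigenvalue estimates under magnetic steps. arXiv:2108.03964.

\bibitem{AK} W.~Assaad and A.~Kachmar. Lowest energy band function for magnetic steps. \emph{J. Spectr. Theory}, 12, 2022. arXiv:2012.13794.

\bibitem{CdV} Y.~Colin de Verdi\`ere. A semi-classical inverse problem II: reconstruction of the potential. In \emph{Geometric aspects of analysis and mechanics}, Progr. Math. 292. Birkh\"auser, 2011. arXiv:0802.1643.

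\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand. \emph{Spectral asymptotics in the semi-classical limit}. Cambridge University Press, 1999.

\bibitem{E} M.~S.~P. Eastham. \emph{The spectral theory of periodic differential equations}. Scottish Academic Press, 1973.

\bibitem{FLRV} R.~Fahs, L.~Le Treust, N.~Raymond, and S.~V\~u Ng\d{o}c. Boundary states of the Robin magnetic Laplacian. arXiv:2308.16817.

\bibitem{FHS} D.~Farrell, A.~Holloway, and N.~Savale. Inverse spectral results for the magnetic Schr\"odinger operator in low dimensions. arXiv:2610.01479.

\bibitem{FH06} S.~Fournais and B.~Helffer. Accurate eigenvalue asymptotics for the magnetic Neumann Laplacian. \emph{Ann. Inst. Fourier}, 56(1):1--67, 2006.

\bibitem{FH10} S.~Fournais and B.~Helffer. \emph{Spectral methods in surface superconductivity}. Birkh\"auser, 2010.

\bibitem{FHKR} S.~Fournais, B.~Helffer, A.~Kachmar, and N.~Raymond. Effective operators on an attractive magnetic edge. arXiv:2207.13391.

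\bibitem{GWW} C.~Gordon, D.~Webb, and S.~Wolpert. One cannot hear the shape of a drum. \emph{Bull. Amer. Math. Soc.}, 27:134--138, 1992.

\bibitem{GH} V.~Guillemin and H.~Hezari. A Fulling--Kuchment theorem for the 1D harmonic oscillator. \emph{Inverse Problems}, 28:045009, 2012.

\bibitem{GW} V.~Guillemin and Z.~Wang. Semiclassical spectral invariants for Schr\"odinger operators. \emph{J. Differential Geom.}, 91:103--128, 2012.

\bibitem{Hall} R.~L. Hall. Geometric spectral inversion. \emph{J. Phys. A}, 28:1771--1786, 1995.

\bibitem{He} B.~Helffer. \emph{Semi-classical analysis for the Schr\"odinger operator and applications}. Lecture Notes in Math. 1336. Springer, 1988.

\bibitem{HPRS} P.~D. Hislop, N.~Popoff, N.~Raymond, and M.~P. Sundqvist. Band functions in the presence of magnetic steps. \emph{Math. Models Methods Appl. Sci.}, 26(1):161--184, 2016.

\bibitem{HL} H.~Hochstadt and B.~Lieberman. An inverse Sturm--Liouville problem with mixed given data. \emph{SIAM J. Appl. Math.}, 34:676--680, 1978.

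\bibitem{Ho} R.~D. Horowitz. Characters of free groups represented in the two-dimensional special linear group. \emph{Comm. Pure Appl. Math.}, 25:635--649, 1972.

\bibitem{Kac} M.~Kac. Can one hear the shape of a drum? \emph{Amer. Math. Monthly}, 73:1--23, 1966.

\bibitem{K06} A.~Kachmar. On the ground state energy for a magnetic Schr\"odinger operator and the effect of the De Gennes boundary condition. \emph{J. Math. Phys.}, 47:072106, 2006.

\bibitem{S} B.~Simon. A new approach to inverse spectral theory, I. Fundamental formalism. \emph{Ann. of Math.}, 150:1029--1057, 1999.

\bibitem{Z} S.~Zelditch. Inverse spectral problem for analytic domains, II: $\Z_2$-symmetric domains. \emph{Ann. of Math.}, 170:205--269, 2009.

\end{thebibliography}

\end{document}
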